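\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\vr}{\varrho}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}

\begin{document}
\title[Resonant exponents on pierced domains]{On the supercritical Lane--Emden equation on pierced domains at resonant exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem
$$(P_\eps)\qquad \Delta u+u^p=0,\ u>0\ \hbox{in}\ \Omega\setminus\overline{B(\xi,\eps)},\quad u=0\ \hbox{on}\ \partial\Omega\cup\partial B(\xi,\eps),$$
where $\Omega\subset\rr^N$ is a smooth bounded domain, $\xi\in\Omega$ and $p>\frac{N+2}{N-2}$. Del Pino and Wei solved $(P_\eps)$ for small $\eps$ when $p$ avoids an infinite sequence of resonant exponents. We show that for $3\le N\le6$ no exponent has to be excluded: for every $p$, every $\Omega$ and every $\xi$, the problem is solvable for all small $\eps$. For $N\ge7$ the same holds with at most finitely many exceptional exponents, all smaller than $9$.
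\end{abstract}
\subjclass{35J61, 35B33, 35B25, 58E05}
\keywords{Coron's problem, supercritical exponent, resonance, pierced domain}
\maketitle

\section{Introduction}

This paper deals with the Lane--Emden problem
\begin{equation}\label{p0}
\Delta u+u^p=0,\quad u>0\quad\hbox{in}\ \mathcal O,\qquad u=0\quad\hbox{on}\ \partial\mathcal O,
\end{equation}
in a smooth bounded domain $\mathcal O\subset\rr^N$, $N\ge3$. Set $p_*:=\frac{N+2}{N-2}$. For $1<p<p_*$ a solution is found by constrained minimization. For $p\ge p_*$ there is none in a starshaped domain (Pohozaev \cite{po}), and there is one in an annulus (Kazdan and Warner \cite{kw}). For $p=p_*$, Coron \cite{co} showed that a small hole in any domain produces a solution, and Bahri and Coron \cite{bc} showed that nontrivial homology is enough.

For $p>p_*$ topology no longer suffices, by the examples of Passaseo \cite{pa}. Solutions are known in special situations, such as exponents close to $p_*$ \cite{dfm}, expanding annular domains \cite{bcgp} and domains with rotational symmetries \cite{cm,kp}; see also the account in \cite{cfp}. It is natural to ask whether Coron's theorem, at least, holds for every exponent. That is, given a smooth bounded domain $\Omega$ and $\xi\in\Omega$, is the problem
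\begin{equation}\label{p}
\Delta u+u^p=0,\quad u>0\quad\hbox{in}\ \Omega_\eps:=\Omega\setminus\overline{B(\xi,\eps)},\qquad u=0\quad\hbox{on}\ \partial\Omega_\eps
\end{equation}
solvable for all small $\eps$?

The best answer known to us is due to del Pino and Wei \cite{pw}; Dancer and Wei \cite{dw} obtained its analogue for nodal solutions. It starts from the unique radial solution $w$ of
\begin{equation}\label{w}
\Delta w+w^p=0,\ w>0\ \hbox{in}\ \{|x|>1\},\qquad w=0\ \hbox{on}\ \{|x|=1\},\qquad w=O(|x|^{2-N}).
\end{equation}
The exponent $p>p_*$ is called \emph{resonant} if the problem
\begin{equation}\label{lin}
\Delta f+pw^{p-1}f=0\ \hbox{in}\ \{|x|>1\},\qquad f=0\ \hbox{on}\ \{|x|=1\},\qquad f\to0\ \hbox{at infinity}
\end{equation}
has a nontrivial solution. It is proved in \cite{pw} that the resonant exponents form a sequence $p_1<p_2<\dots\to\infty$, and that \eqref{p} is solvable for small $\eps$ when $p$ is not one of them. As far as we know, the question has remained open for general domains at every resonant exponent and in every dimension.

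If $p$ is resonant, the solutions of \eqref{lin} involve spherical harmonics of a single degree $k=k(p)\ge2$ (Theorem \ref{ode}). Let
$$
\mathcal E_N:=\begin{cases}\emptyset&\hbox{if}\ 3\le N\le6,\\
\{p\ \hbox{resonant}:\ k(p)\ \hbox{is even and}\ 4\le k(p)\le N-2\}&\hbox{if}\ N\ge7.\end{cases}
$$
We prove the following.

\begin{thm}\label{main}
The set $\mathcal E_N$ is finite and contained in $(p_*,9)$. Let $p>p_*$, $p\notin\mathcal E_N$, and let $\Omega$ and $\xi\in\Omega$ be arbitrary. Then for all small $\eps$ problem \eqref{p} has a solution $u_\eps$. As $\eps\to0$,
$$\eps^{\frac2{p-1}}u_\eps(\xi+\eps x)-w(x)\to0\quad\hbox{uniformly},$$
and, for a constant $M_0=M_0(N,p)>0$,
$$\eps^{\frac2{p-1}-(N-2)}u_\eps(x)\to M_0\,G(x,\xi)\quad\hbox{locally uniformly in}\ \Omega\setminus\{\xi\}.$$
\end{thm}

Here $G$ is the Dirichlet Green function of $-\Delta$ in $\Omega$. Thus in dimensions $3,4,5,6$ Coron's theorem for a round hole holds for all exponents, and in any dimension it holds for all $p\ge9$. Our method does not decide the finitely many cases that remain.

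\smallskip\noindent
\textsc{Question:} \textit{if $N\ge7$ and $p\in\mathcal E_N$, is \eqref{p} solvable for every $\Omega$ and $\xi$ when $\eps$ is small?}
\smallskip

Our scheme resembles the one used by Ahmedou and Pistoia \cite{ap} for the planar mean field equation. They take a radial profile sustained by the hole and correct it by the Robin function at the centre of the hole. The linearized operator can degenerate in only one angular mode. They remove this mode by a finite group of rotations which fixes no nonzero vector in it, and so at resonance their domain must be invariant under the group. (For $N\ge3$ and nonresonant $p$ the perturbation argument is that of \cite{pw}.)

Two new facts let us dispense with symmetric domains. First, in the plane the Robin function only fixes the scale of the profile, whereas here it \emph{moves the resonant eigenvalue}, by a multiple of $\eps^{N-2}$. We prove that the coefficient never vanishes (Theorem \ref{ode}(iii)). The outer boundary excites the resonant mode only at order $\eps^{N-2+k}$, and this settles all $k>N-2$. Second, thanks to this shift, it is enough that the finite groups act on the \emph{limit} problem. A topological argument then gives a solution in every domain. This settles all odd $k$, the case $k=2$, and the case $(N,k)=(6,4)$.

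\section{The ansatz}

We take $\xi=0$ and set $n:=N-2$, $m:=\frac2{p-1}$. The condition $p>p_*$ is equivalent to each of
$$n(p-1)>4,\qquad np>N+2,\qquad n>2m.$$
Let $D:=\{|x|>1\}$ and $D_\eps:=\eps^{-1}\Omega_\eps$. The substitution $v(x)=\eps^mu(\eps x)$ turns \eqref{p} into the same problem in $D_\eps$. Functions on $D_\eps$ are extended by zero to $D$, and integrals with no domain indicated are over $D$. We write $x=r\theta$ with $r=|x|$.

The harmonic function $\vr(x):=1-|x|^{-n}$ will serve as a weight. The function $w$ is comparable to $\vr|x|^{-n}$ (see Appendix A). In particular
\begin{equation}\label{wb}
w^{p-1}\le C|x|^{-4}\ \hbox{in}\ D,\qquad \eps^n\vr\le Cw\ \hbox{in}\ D_\eps.
\end{equation}
Write $G(x,0)=\gamma|x|^{-n}-h(x)$, where $\gamma=(n|S^{N-1}|)^{-1}$ and $h$ is harmonic and positive in $\Omega$. Our small parameter is
$$\eta:=h(0)\,\eps^{n}.$$

Let $\cG=\cG_0$ and $\cG_\eps$ be the Dirichlet Green operators of $-\Delta$ in $D$ and in $D_\eps$, and let $\cR_\eps:=\cG-\cG_\eps$. All three have symmetric nonnegative kernels, and $\cG(w^p)=w$. The function $\cR_\eps g$ is harmonic in $D_\eps$, vanishes on $\partial D$ and equals $\cG g$ in $D\setminus D_\eps$. It is the error made in projecting $\cG g$ onto $H^1_0(D_\eps)$.

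\begin{lemma}\label{pro}
{\rm(i)} If $|g|\le|x|^{-5/2}$, then
$$|\cG g|\le C\vr|x|^{-1/2},\qquad|\cR_\eps g|\le C\vr\sup_{D\setminus D_\eps}|\cG g|\le C\eps^{1/2}\vr.$$
{\rm(ii)} If $|g|\le w^p$, then $|\cG g|\le w$ and $|\cR_\eps g|\le C\min\{\eta\vr,w\}$. Moreover, uniformly in $g$,
\begin{align}
\cG g&=\gamma|x|^{-n}\int g\vr+O(|x|^{-n-1})&&\hbox{in}\ D,\label{far}\\
\cR_\eps g&=\eps^n\big(h(\eps x)-h(0)|x|^{-n}\big)\int g\vr+O(\eps^{n+1})&&\hbox{in}\ D_\eps.\label{rob}
\end{align}
In particular $\eta^{-1}\cR_\eps g-\vr\int g\vr\to0$ uniformly on bounded sets.
\end{lemma}

\begin{proof}
The function $\cG(|x|^{-5/2})$ is a multiple of $|x|^{-1/2}-|x|^{-n}$. Together with $\cG(w^p)=w$ and the maximum principle, this gives all the inequalities.

If $|g|\le w^p$, the Kelvin transform of $\cG g$ is bounded in the unit ball. Its Laplacian is bounded as well, because $np>N+2$. It is therefore bounded in $C^1$, and by Green's formula its value at the origin is $\gamma\int g\vr$. This is \eqref{far}. Consequently $\cR_\eps g$ and the main term in \eqref{rob} differ by $O(\eps^{n+1})$ on $\partial D_\eps$. Both are harmonic in $D_\eps$, so \eqref{rob} follows.
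\end{proof}

We use the following facts from Theorem \ref{ode}. There is a radial solution $Z$ of $\Delta Z+pw^{p-1}Z=0$ with $Z(1)=0$ and $Z(\infty)=-1$. If $p$ is resonant, the solutions of \eqref{lin} are the functions $\varphi(r)Y(\theta)$, where $\varphi>0$, $\varphi=O(r^{-n-k})$, and $Y$ belongs to the space $\cH$ of spherical harmonics of degree $k$. Moreover
\begin{equation}\label{I}
I:=\int_1^\infty w^{p-2}Z\varphi^2r^{N-1}dr>0.
\end{equation}

We give $\cH$ the scalar product $\langle\cdot,\cdot\rangle$ and the norm $|\cdot|$ of $L^2(S^{N-1})$. Fix $\chi\in C_c^\infty(1,2)$ with $\int_1^2\chi\varphi r^{N-1}dr=1$. For $c\in\cH$ we write $\chi c$ for $\chi(r)c(\theta)$, and we define $\Pi v\in\cH$ by
$$\langle\Pi v,Y\rangle=\int v\,\chi Y\qquad(Y\in\cH).$$
Then $\Pi(\varphi Y)=Y$, and $\Pi$ vanishes on radial functions. If $p$ is not resonant we put $\cH:=\{0\}$, and all terms involving $\cH$ disappear.

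For small $z\in\cH$ we will find $v$ close to $w+\varphi z$, and $c\in\cH$, such that
\begin{equation}\label{aux}
v=\cG_\eps(v_+^p+\chi c),\qquad\Pi v=z.
\end{equation}
We will then choose $z$ so that $c=0$. We work in the Banach spaces $X_0\subset X$ of continuous functions on $\overline D$ with the norms
$$\|f\|_{X_0}:=\sup_D|f|/w,\qquad\|f\|_X:=\sup_D|f|/\vr.$$

\section{The linear theory}

Set
$$\cK f:=\cG(pw^{p-1}f),\qquad\cL(f,c):=\big(f-\cK f-\cG(\chi c),\ \Pi f\big).$$
Since $\varphi Y$ and $Z+\vr$ vanish on $\partial D$ and at infinity,
\begin{equation}\label{id}
\varphi Y=\cK(\varphi Y),\qquad Z=\cK Z-\vr.
\end{equation}

\begin{prop}\label{inv}
The operator $\cL$ is an automorphism of $X\times\cH$ and of $X_0\times\cH$.
\end{prop}

\begin{proof}
{\em Step 1: $\cK$ is compact in both spaces.} Split $pw^{p-1}f$ into its parts in $\{|x|<R\}$ and in $\{|x|\ge R\}$. For $\|f\|_X\le1$, the first part yields functions which vanish on $\partial D$, are bounded in $C^{1,1/2}(\{1\le|x|\le R\})$, and are harmonic and decaying for $|x|>R$. These form a precompact subset of $X_0$.

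The second part defines an operator of norm $O(1/R)$. In $X$ this follows from \eqref{wb} and Lemma \ref{pro}(i). In $X_0$ it holds because $w^p\le C|x|^{-N-2}$ and $\cG(|x|^{-N-1})$ is a multiple of $|x|^{-n}-|x|^{-n-1}$.

{\em Step 2: $\cL$ is injective.} Let $\cL(f,c)=0$. Multiply $f=\cG(pw^{p-1}f+\chi c)$ by $pw^{p-1}\varphi Y$ and integrate. The symmetry of $\cG$ and \eqref{id} give $\langle c,Y\rangle=0$. Hence $c=0$, and $f$ solves \eqref{lin}. Since $\Pi f=0$, we get $f=0$.

The Fredholm alternative completes the proof.
\end{proof}

We can now solve \eqref{aux} for $\eps=0$. Let
$$J(v):=\frac12\int|\nabla v|^2-\frac1{p+1}\int v_+^{p+1}.$$
The use of a weighted space to make a noninteger power analytic is borrowed from Dancer \cite{da}.

\begin{lemma}\label{zero}
For $\eps=0$ and small $z$, system \eqref{aux} has a solution $(v_z,c_0(z))\in X_0\times\cH$ which is real analytic in $z$, with $c_0(0)=0$ and
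$$v_z=w+\varphi z+O(|z|^2)w.$$
Put $g_z:=v_z^p+\chi c_0(z)$. The functions
$$\Phi_0(z):=J(v_z),\qquad M(z):=\int g_z\vr$$
are real analytic and $O(N)$-invariant, and $\nabla\Phi_0=c_0$. With $M_0:=\int w^p\vr>0$,
\begin{equation}\label{M}
M(z)=M_0-\tfrac12p(p-1)I\,|z|^2+O(|z|^3).
\end{equation}
\end{lemma}

\begin{proof}
The series $\cG((w+f)^p)=\sum_j\binom pj\cG\big(w^p(f/w)^j\big)$ converges in $X_0$ for $\|f\|_{X_0}<1$. So Proposition \ref{inv} and the analytic implicit function theorem give $(v_z,c_0(z))$. The expansion of $v_z$ follows from $\cL(\varphi z,0)=(0,z)$, and local uniqueness gives equivariance under $O(N)$.

Since $|g_z|\le Cw^p$ and $\int|\nabla v_z|^2=\int g_zv_z$, both $M$ and $\Phi_0$ are analytic. The derivative of $\Phi_0$ in a direction $Y$ is
$$\int(g_z-v_z^p)\,\partial_Yv_z=\langle c_0(z),\Pi\,\partial_Yv_z\rangle=\langle c_0(z),Y\rangle.$$
Finally, $\int\chi c_0(z)Z=0$ because $Z$ is radial. So \eqref{id} gives
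$$M(z)=\int g_z(\cK Z-Z)=\int\big(pw^{p-1}v_z-v_z^p\big)Z.$$
Therefore
$$M(z)-M_0=-\int\big(v_z^p-w^p-pw^{p-1}(v_z-w)\big)Z,$$
and Taylor's formula yields \eqref{M}.
\end{proof}

\section{A contraction mapping argument and the reduced problem}

\begin{prop}\label{red}
There is $r_0>0$ such that, for small $\eps>0$ and $|z|\le r_0$, system \eqref{aux} has a solution $(v_{\eps,z},c_\eps(z))\in X\times\cH$, of class $C^1$ in $z$, with
\begin{equation}\label{est}
|v_{\eps,z}-v_z|\le C\min\{\eta\vr,w\},\qquad|c_\eps(z)-c_0(z)|\le C\eta.
\end{equation}
The function $\Phi_\eps(z):=J(v_{\eps,z})$ satisfies $\nabla\Phi_\eps=c_\eps$ and, uniformly in $z$,
\begin{equation}\label{en}
\Phi_\eps(z)=\Phi_0(z)+\tfrac12\eta M(z)^2+o(\eta).
\end{equation}
\end{prop}

\begin{proof}
{\em Step 1: existence.} As $D_\eps$ is bounded, the map
$$\mathcal F_\eps(v,c):=\big(v-\cG_\eps(v_+^p+\chi c),\ \Pi v\big)$$
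is $C^1$ on $X\times\cH$. By Lemma \ref{pro}(ii), the error
$$\mathcal F_\eps(v_z,c_0(z))-(0,z)=(\cR_\eps g_z,0)$$
has norm at most $C_1\eta$. Let $\mathcal B$ be the closed ball in $X\times\cH$ with centre $(v_z,c_0(z))$ and radius $4C_1\|\cL^{-1}\|\eta$.

Let $(v,c)\in\mathcal B$. By \eqref{wb} we have $|v|\le Cw$ in $D_\eps$. So in $D_\eps$ the difference $v_+^{p-1}-v_z^{p-1}$ is $O(|x|^{-4})$. It also tends to zero uniformly, and hence it is $o(1)|x|^{-5/2}$. Moreover $|v_z^{p-1}-w^{p-1}|\le C|z||x|^{-4}$. Lemma \ref{pro}(i) now gives
$$\|\mathcal F_\eps'(v,c)-\cL\|\le Cr_0+o(1)\le\frac1{2\|\cL^{-1}\|}$$
if $r_0$ and $\eps$ are small. Therefore
$$(v,c)\mapsto(v,c)-\cL^{-1}\big(\mathcal F_\eps(v,c)-(0,z)\big)$$
is a contraction of $\mathcal B$, and its fixed point lies in the concentric ball of half the radius. The fixed point is $C^1$ in $z$ by the inverse function theorem. Estimate \eqref{est} follows, using \eqref{wb} in $D_\eps$ and $v_{\eps,z}=0$ outside $D_\eps$. The identity $\nabla\Phi_\eps=c_\eps$ is obtained as in Lemma \ref{zero}.

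{\em Step 2: the energy.} Write $v=v_{\eps,z}$, $g=v_+^p+\chi c_\eps(z)$ and $f=v-v_z$. Put
$$\delta:=\int w^{p-1}\min\{\eta,w\}^2\le\eta^{1+1/n}\int w^{p-1/n}=o(\eta).$$
The last integral is finite since $np-1>N$. The part of $J(v_z+f)-J(v_z)$ which is linear in $f$ equals $\langle c_0(z),\Pi f\rangle=0$. Hence
$$\Phi_\eps(z)-\Phi_0(z)=\frac12\int|\nabla f|^2+O(\delta).$$
We have $f=f_1-\cR_\eps g_z$, where $f_1:=\cG_\eps(g-g_z)\in H^1_0(D_\eps)$. The function $\cR_\eps g_z$ is orthogonal to $H_0^1(D_\eps)$ for the Dirichlet product. Therefore
$$\int|\nabla f|^2=\int(g-g_z)f_1+\int g_z\,\cR_\eps g_z.$$
By \eqref{est} and Lemma \ref{pro}(ii),
$$|g-g_z|\le Cw^{p-1}\min\{\eta,w\},\qquad|f_1|\le C\min\{\eta,w\}.$$
So the first term is $O(\delta)$. The second is $\eta M(z)^2+o(\eta)$, by Lemma \ref{pro}(ii) and dominated convergence.
\end{proof}

When $k$ is large we can compute $c_\eps$ itself, on the scale $|z|\sim\eta$.

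\begin{lemma}\label{high}
Assume that $p$ is resonant and $k>n$. Then, uniformly for $s\in\cH$ with $|s|\le1$,
$$\eta^{-2}\langle c_\eps(\eta s),s\rangle\to-p(p-1)\Big(M_0I|s|^2+\frac12\int w^{p-2}(\varphi s)^3\Big).$$
\end{lemma}

\begin{proof}
It suffices to argue along a sequence $\eps\to0$, $s_\eps\to s$, and we may pass to subsequences. Let $z=\eta s_\eps$, $v=v_{\eps,z}$, $c=c_\eps(z)$ and $g=v_+^p+\chi c$. This time put $f:=v-w$. By Lemma \ref{zero} and \eqref{est},
\begin{equation}\label{fb}
|f|\le C\min\{\eta\vr,w\},\qquad|c|\le C\eta,\qquad|g-w^p|\le C\eta|x|^{-4}.
\end{equation}
By elliptic estimates we may assume that $f/\eta\to f_*\in X$ locally uniformly and that $c/\eta\to c_*$. Divide the identity
$$f=\cG_\eps(g-w^p)-\cR_\eps(w^p)$$
by $\eta$ and pass to the limit with Lemma \ref{pro}. Since $\Pi f=z$, we obtain $\cL(f_*,c_*)=(-M_0\vr,s)$. By \eqref{id} and Proposition \ref{inv},
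$$f_*=M_0Z+\varphi s.$$

Let $Y\in\cH$. We have $\cG(pw^{p-1}\varphi Y)=\varphi Y$, which is $O(\eps^{n+k})$ outside $D_\eps$. So Lemma \ref{pro}(i) gives
$$\varphi Y=\cG_\eps(pw^{p-1}\varphi Y)+O(\eps^{n+k})\quad\hbox{in}\ D.$$
Multiply by $g$, which is bounded in $L^1$, and integrate. As $\cG_\eps g=v$ and $\int w^p\varphi Y=0$, we find
$$\langle c,Y\rangle=-\int\big(v_+^p-w^p-pw^{p-1}f\big)\varphi Y+O(\eps^{n+k}).$$
The last term is $o(\eta^2)$ because $k>n$. By \eqref{fb} the integrand is bounded by $C\eta^2w^{p-2}\vr^2\varphi$, and $w^{p-2}\vr^2\varphi$ is integrable because $n(p-1)+k>N$. By dominated convergence,
$$\eta^{-2}\langle c,Y\rangle\to-\frac{p(p-1)}2\int w^{p-2}(M_0Z+\varphi s)^2\varphi Y.$$
The term containing $Z^2$ vanishes, since $Y$ has mean zero. Taking $Y=s$ gives the claim.
\end{proof}

\section{The proof of the main theorem}

For a subgroup $P\subset O(N)$, let $\cH^P$ be the space of $P$-invariant elements of $\cH$. The following property replaces the symmetry assumption of \cite{ap}. It does not involve $\Omega$.

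\smallskip
\begin{itemize}
\item[(S)] There are a subgroup $P\subset O(N)$ of prime power order, possibly trivial, and a finite group $L$ of linear maps of $\cH^P$, each induced by an element of $O(N)$, such that $L$ is cyclic or of prime power order and $0$ is the only vector fixed by $L$.
\end{itemize}

\begin{lemma}\label{groups}
Property {\rm(S)} holds if $k$ is odd, if $k=2$, and if $(N,k)=(6,4)$.
\end{lemma}

\begin{proof}
If $k$ is odd, take $P$ trivial and $L$ generated by $x\mapsto-x$.

If $k=2$, let $P$ consist of the $2^N$ changes of sign of the coordinates. Then $\cH^P$ is the space of traceless diagonal quadratic forms. Take $L$ generated by the cyclic permutation of the coordinates.

For $(N,k)=(6,4)$ we use the classical Heisenberg and Hessian groups. Identify $\rr^6$ with $\mathbb C^3$, with coordinates $\zeta_j$, $j\in\mathbb Z/3$, and let $\omega=e^{2\pi i/3}$. The maps $(\zeta_j)\mapsto(\zeta_{j+1})$ and $(\zeta_j)\mapsto(\omega^j\zeta_j)$ generate a group $P$ of order $27$, which contains multiplication by $\omega$. A real $P$-invariant quartic form thus has bidegree $(2,2)$. So it is a Hermitian form in the entries of the vectors
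$$e_j:=(\zeta_j^2,\ \sqrt2\,\zeta_{j+1}\zeta_{j+2})^T\in\mathbb C^2.$$
The first generator permutes the $e_j$ cyclically, and the second multiplies $e_j$ by $\omega^{2j}$. Hence the invariant quartics are the forms $\sum_je_j^*Ae_j$ with $A$ a Hermitian $2\times2$ matrix, and $A=\mathrm{Id}$ gives $|\zeta|^4$. The invariant quadratic forms are the multiples of $|\zeta|^2$. So $\cH^P$ is identified with the Hermitian matrices modulo $\rr\,\mathrm{Id}$, that is, with the three-dimensional space of traceless ones.

The unitary maps $(\zeta_j)\mapsto(\omega^{j^2}\zeta_j)$ and $(\zeta_j)\mapsto(3^{-1/2}\sum_l\omega^{jl}\zeta_l)$ replace $e_j$ by $\omega^{2j^2}\Lambda e_j$ and by $3^{-1/2}\sum_l\omega^{2jl}Ue_l$ respectively, where
$$\Lambda=\begin{pmatrix}1&0\\0&\omega^2\end{pmatrix},\qquad U=\frac1{\sqrt3}\begin{pmatrix}1&\sqrt2\\\sqrt2&-1\end{pmatrix}.$$
They therefore preserve $\cH^P$ and act on it by conjugation with $\Lambda$ and $U$. The matrices $U$ and $U':=\Lambda^*U\Lambda$ are traceless, Hermitian and unitary, and
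$$\operatorname{tr}(UU')=\tfrac23(1+\omega+\omega^2)=0.$$
So the conjugations with $U$ and $U'$ are half-turns about perpendicular axes. They generate a group $L$ of order $4$ which fixes only $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $p\in\mathcal E_N$, then $k\le n$, and Theorem \ref{ode}(ii) gives $(p-1)n^2/4<2n^2$, that is, $p<9$. Since the resonant exponents form a sequence tending to infinity \cite{pw}, the set $\mathcal E_N$ is finite.

Now let $p\notin\mathcal E_N$. We claim that for small $\eps$ there is $z_\eps$ with $c_\eps(z_\eps)=0$ and $z_\eps\to0$. This is trivial if $p$ is not resonant. Otherwise at least one of the following cases occurs.

{\em Case 1: $k>n$.} By \eqref{I}, the limit in Lemma \ref{high} is negative on a small sphere $|s|=s_0$. So $\langle c_\eps(\eta s),s\rangle<0$ on this sphere for small $\eps$. By Brouwer's theorem $c_\eps$ has a zero with $|z_\eps|<s_0\eta$.

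{\em Case 2: $k$ is odd, or $k=2$, or $(N,k)=(6,4)$.} Put
$$F:=\Phi_0-\Phi_0(0),\qquad Q:=\tfrac12(M^2-M_0^2),\qquad\Psi_\eta:=\Phi_\eps-\Phi_0(0)-\tfrac12\eta M_0^2.$$
By \eqref{I} and \eqref{M}, $Q<0$ on every small sphere centred at $0$. By Proposition \ref{red},
$$\Psi_\eta=F+\eta Q+o(\eta),\qquad\nabla\Psi_\eta=c_\eps=\nabla F+O(\eta).$$
Lemma \ref{groups} and Theorem \ref{top} show that any given small ball centred at $0$ contains a zero of $c_\eps$ once $\eps$ is small. The claim follows.

The function $v:=v_{\eps,z_\eps}$ satisfies $v=\cG_\eps(v_+^p)$ and tends to $w$ uniformly. So it is a positive classical solution in $D_\eps$, and $u_\eps(x):=\eps^{-m}v(x/\eps)$ solves \eqref{p}. Since $v^p\le Cw^p$, we have $\int v^p\vr\to M_0$. Then \eqref{far} and \eqref{rob} give
$$\eps^{-n}v(x/\eps)\to M_0\big(\gamma|x|^{-n}-h(x)\big)=M_0G(x,0)$$
locally uniformly in $\Omega\setminus\{0\}$.
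\end{proof}

\appendix
\section{The linearized exterior problem}

Parts (i) and (ii) below are essentially contained in \cite{pw}. We include their proofs because they prepare part (iii), which is the new point.

\begin{thm}\label{ode}
{\rm(i)} There is a radial solution $Z$ of $\Delta Z+pw^{p-1}Z=0$ in $D$ with $Z(1)=0$ and $Z(\infty)=-1$.

{\rm(ii)} If $p$ is resonant, there are an integer $k\ge2$ and a function $\varphi>0$ on $(1,\infty)$, with $\varphi=O(r^{-n-k})$, such that the solutions of \eqref{lin} are the products of $\varphi$ with the spherical harmonics of degree $k$. Moreover $k(k+n)>(p-1)n^2/4$.

{\rm(iii)} In that case the integral $I$ in \eqref{I} is positive.
\end{thm}

\begin{proof}
{\em Step 1: the profile.} Put $t=\ln r$, $W(t)=r^{n/2}w$ and $y(t)=r^2w^{p-1}=O(e^{-2t})$. Primes denote derivatives in $t$. Then
$$W''=\Big(\frac{n^2}4-y\Big)W,\qquad W(0)=0<W'(0).$$
If $Y$ is a spherical harmonic of degree $j$, the function $r^{-n/2}\psi(t)Y(\theta)$ solves the linearized equation if and only if
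\begin{equation}\label{mode}
\psi''=(\nu_j^2-py)\psi,\qquad\nu_j:=j+\tfrac n2.
\end{equation}
Since $y$ decays exponentially, \eqref{mode} has two solutions which behave like $e^{\pm\nu_jt}$ at infinity, together with their derivatives. For the same reason $W\sim\kappa e^{-nt/2}$ and $W'\sim-\frac n2W$, with $\kappa>0$.

The function $V:=r^mw$ solves $V''+(n-2m)V'-\beta V+V^p=0$, where $\beta=m(n-m)>0$. Since $n>2m$, the energy
$$\tfrac12V'^2-\tfrac\beta2V^2+\tfrac1{p+1}V^{p+1}$$
decreases to $0$, and so it is nonnegative. At a critical point of $V$ we thus have $V^{p-1}>\beta$ and $V''<0$. Hence $V$ has exactly one critical point, and $y=V^{p-1}$ first increases from $0$ and then decreases to $0$.

By scaling invariance,
$$S:=r^{n/2-m}V'=W'+(m-\tfrac n2)W$$
solves \eqref{mode} with $j=0$. It has exactly one zero, where it passes from positive to negative values, and
\begin{equation}\label{S}
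S(0)=W'(0),\qquad S\sim-(n-m)\kappa e^{-nt/2},\qquad y'=(p-1)y\,S/W.
\end{equation}
A nontrivial solution $T$ of the same equation with $T(0)=0$ is independent of $S$. So we can normalize it by $T\sim-e^{nt/2}$. The function $Z=r^{-n/2}T$ proves (i). Evaluating the Wronskian at infinity, we get
\begin{equation}\label{wr}
ST'-S'T=n(n-m)\kappa>0.
\end{equation}

{\em Step 2: the kernel.} A nonzero component of degree $j$ of a solution of \eqref{lin} gives a decaying solution $\psi$ of \eqref{mode} with $\psi(0)=0$. For $j=0$ and $j=1$ the decaying solutions are the multiples of $S$ and of $r^{n/2}\partial_rw$, which do not vanish at $t=0$. So $j\ge2$.

The identity $(\psi'S-\psi S')'=j(j+n)\psi S$ shows that $S$ vanishes inside each nodal interval of $\psi$, including the unbounded one. Hence $\psi$ has no zero in $(0,\infty)$, and we take $\psi>0$. Such solutions belonging to different $j$ are orthogonal in $L^2(0,\infty)$, so only one degree $j=k$ occurs. Put $\varphi=r^{-n/2}\psi$ and $\lambda=k(k+n)$.

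As $\psi>0$, the operator $-\partial_t^2+\nu_k^2-py$ is nonnegative on $H^1_0(0,\infty)$. Testing it with $W$ gives
$$\lambda\int_0^\infty W^2\ge(p-1)\int_0^\infty yW^2=(p-1)\int_0^\infty\Big(W'^2+\frac{n^2}4W^2\Big).$$
This completes (ii).

{\em Step 3: three Wronskians.} Let
$$A:=SW'-S'W,\qquad B:=TW'-T'W,\qquad E:=\psi'W-\psi W'.$$
Then
$$A'=(p-1)ySW,\qquad B'=(p-1)yTW,\qquad E'=\big(\lambda-(p-1)y\big)\psi W.$$
The function $A$ starts at $W'(0)^2$, increases, and then decreases to $0$. So $A>0$. The function $B$ is bounded and $B(0)=0$. By \eqref{wr}, the quotient $\tau:=B/A$ satisfies
\begin{equation}\label{tau}
\tau(0)=0,\qquad\tau'=\frac{(p-1)yW^2(ST'-S'T)}{A^2}>0\quad\hbox{in}\ (0,\infty).
\end{equation}
Finally $E(0)=E(\infty)=0$, and by the shape of $y$ the signs of $E'$ are $+,-,+$ in this order. So there is $t_0>0$ with $E>0$ in $(0,t_0)$ and $E<0$ in $(t_0,\infty)$. Let $q:=(\psi/W)^2$, so that $q'=2\psi E/W^3$ and $q(\infty)=0$. By \eqref{tau},
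\begin{equation}\label{sign}
\big(\tau-\tau(t_0)\big)Aq'\le0\quad\hbox{in}\ (0,\infty).
\end{equation}

{\em Step 4: the sign of $I$.} Equation \eqref{mode} gives $\big(\psi'^2-(\nu_k^2-py)\psi^2\big)'=py'\psi^2$. Hence
$$\int_0^\infty y'\psi^2=-\frac{\psi'(0)^2}p.$$
By \eqref{S} we have $A'q=y'\psi^2$ and $A(0)q(0)=\psi'(0)^2$. Therefore
\begin{equation}\label{mean}
\int_0^\infty Aq'=-A(0)q(0)-\int_0^\infty A'q=-\frac{p-1}p\,\psi'(0)^2.
\end{equation}
In the variable $t$ we have $I=\int_0^\infty yTWq$. Integrating by parts and using \eqref{tau}--\eqref{mean}, we conclude that
\begin{align*}
(p-1)I&=\int_0^\infty B'q=-\int_0^\infty\tau Aq'\\
&\ge-\tau(t_0)\int_0^\infty Aq'=\frac{p-1}p\,\tau(t_0)\,\psi'(0)^2>0.\qedhere
\end{align*}
\end{proof}

\section{Critical points of almost invariant functions}

The next result combines the comparison of sublevel sets of Marino and Prodi \cite{mp} with a classical fixed point argument for group actions on acyclic complexes (see Oliver \cite{ol}). The critical points of $F$ need not be isolated. We use the following standard facts.

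\begin{itemize}
\item[(a)] If $F$ is real analytic on a compact analytic manifold, there are $c>0$ and $\vartheta\in(0,1)$ such that $|\nabla F|\ge c|F|^\vartheta$ wherever $|F|$ is small ({\L}ojasiewicz; see \cite{bm}).
\item[(b)] The fibres of a compact semianalytic set under a linear projection have a uniformly bounded number of connected components (Gabrielov; see \cite{bm}).
\item[(c)] Let a finite group act simplicially on a finite simplicial pair. If its order is a power of a prime $\ell$, then the fixed pair has the same Euler characteristic modulo $\ell$, and the fixed pair has zero $\mathbb Z/\ell$-homology whenever the original pair does. If the group is cyclic, the Euler characteristic of the fixed pair is the Lefschetz number of a generator (see \cite{br,ol}).
\end{itemize}
Fact (c) applies to linear actions of finite groups on compact semianalytic pairs. Indeed, one triangulates the orbit space compatibly with the pair and the orbit types, and lifts the triangulation.

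\begin{thm}\label{top}
Assume {\rm(S)}. Let $\mathbb B\subset\cH$ be a closed ball centred at $0$. Let $F,Q$ be $O(N)$-invariant and real analytic near $\mathbb B$, with $F(0)=Q(0)=0$, and suppose that $Q$ has no zero on $\partial\mathbb B$. Let $\Psi_\eta\in C^1(\mathbb B)$ satisfy
$$\Psi_\eta=F+\eta Q+o(\eta),\qquad\nabla\Psi_\eta=\nabla F+O(\eta)$$
uniformly as $\eta\to0^+$. Then $\nabla\Psi_\eta$ has a zero in $\mathbb B$ for all small $\eta$.
\end{thm}

\begin{proof}
Put $f:=F+\eta Q$, and choose $b>0$ with $|Q|\ge2b$ on $\partial\mathbb B$. For a function $\Theta$ on $\mathbb B$ write $\Theta^a:=\{z\in\mathbb B:\Theta(z)\le a\}$.

At points of $\partial\mathbb B$ where $|f|\le b\eta$ we have $b\eta\le|F|\le C\eta$. By (a), applied on $\partial\mathbb B$, the tangential gradient of $F$ at such points has length at least $c(b\eta)^\vartheta\gg\eta$. So, for small $\eta$, the tangential gradients of $f$ and $\Psi_\eta$ do not vanish there.

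By (b), applied to $\{(z,\eta)\in\mathbb B\times[0,1]:\nabla F+\eta\nabla Q=0\}$, the critical set of $f$ has a number of components which is bounded independently of $\eta$. By Sard's theorem $f$ is constant on each component. So there are intervals
$$[a_--\sigma,a_-+\sigma]\subset(-b\eta,0),\qquad[a_+-\sigma,a_++\sigma]\subset(0,b\eta)$$
which contain no critical value of $f$, with $\sigma/\eta>0$ independent of $\eta$. For small $\eta$ we have $|\Psi_\eta-f|<\sigma$. Hence
\begin{equation}\label{sand}
(f^{a_+-\sigma},f^{a_--\sigma})\subset(\Psi_\eta^{a_+},\Psi_\eta^{a_-})\subset(f^{a_++\sigma},f^{a_-+\sigma})=:(\Sigma,\Sigma').
\end{equation}
The flow of a pseudo-gradient field tangent to $\partial\mathbb B$ deforms $f^{a_\pm+\sigma}$ onto $f^{a_\pm-\sigma}$. So the composite inclusion in \eqref{sand} is an isomorphism in homology.

Suppose that $\nabla\Psi_\eta$ has no zero in $\mathbb B$. Then, in the same way, $\Psi_\eta^{a_+}$ deforms onto $\Psi_\eta^{a_-}$. The isomorphism above thus factors through zero, and $H_*(\Sigma,\Sigma';\mathbb Z)=0$.

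The pair $(\Sigma,\Sigma')$ is compact, semianalytic and $O(N)$-invariant. Let $P$ and $L$ be as in (S). By (c), the pair $(\Sigma\cap\cH^P,\Sigma'\cap\cH^P)$ has zero homology modulo a prime, and hence zero rational homology. Apply (c) to the action of $L$ on this pair. The Euler characteristic of the fixed pair is zero if $L$ is cyclic, and is divisible by a prime if $L$ has prime power order. But $f(0)=0$, so the fixed pair is $(\{0\},\emptyset)$, whose Euler characteristic is $1$. This is a contradiction.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ap} M. Ould Ahmedou, A. Pistoia, \emph{On the supercritical mean field equation on pierced domains}, Proc. Amer. Math. Soc. 143 (2015), 3969--3984.
\bibitem{bc} A. Bahri, J.-M. Coron, \emph{On a nonlinear elliptic equation involving the critical Sobolev exponent: the effect of the topology of the domain}, Comm. Pure Appl. Math. 41 (1988), 253--294.
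\bibitem{bcgp} T. Bartsch, M. Clapp, M. Grossi, F. Pacella, \emph{Asymptotically radial solutions in expanding annular domains}, Math. Ann. 352 (2012), 485--515.
\bibitem{bm} E. Bierstone, P. Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. IH\'ES 67 (1988), 5--42.
\bibitem{br} G. Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.
\bibitem{cfp} M. Clapp, J. Faya, A. Pistoia, \emph{Nonexistence and multiplicity of solutions to elliptic problems with supercritical exponents}, arXiv:1212.5137.
\bibitem{co} J.-M. Coron, \emph{Topologie et cas limite des injections de Sobolev}, C. R. Acad. Sci. Paris S\'er. I 299 (1984), 209--212.
\bibitem{cm} C. Cowan, A. Moameni, \emph{Supercritical elliptic problems on nonradial domains via a nonsmooth variational approach}, arXiv:2104.11286.
\bibitem{da} E. N. Dancer, \emph{Real analyticity and non-degeneracy}, Math. Ann. 325 (2003), 369--392.
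\bibitem{dw} E. N. Dancer, J. Wei, \emph{Sign-changing solutions for supercritical elliptic problems in domains with small holes}, Manuscripta Math. 123 (2007), 493--511.
\bibitem{dfm} M. del Pino, P. Felmer, M. Musso, \emph{Two-bubble solutions in the super-critical Bahri--Coron's problem}, Calc. Var. Partial Differential Equations 16 (2003), 113--145.
\bibitem{pw} M. del Pino, J. Wei, \emph{Supercritical elliptic problems in domains with small holes}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 24 (2007), 507--520.
\bibitem{kw} J. Kazdan, F. Warner, \emph{Remarks on some quasilinear elliptic equations}, Comm. Pure Appl. Math. 28 (1975), 567--597.
\bibitem{kp} S. Kim, A. Pistoia, \emph{Supercritical problems in domains with thin toroidal holes}, arXiv:1306.0099.
\bibitem{mp} A. Marino, G. Prodi, \emph{Metodi perturbativi nella teoria di Morse}, Boll. Un. Mat. Ital. (4) 11 (1975), suppl., 1--32.
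\bibitem{ol} R. Oliver, \emph{Fixed-point sets of group actions on finite acyclic complexes}, Comment. Math. Helv. 50 (1975), 155--177.
\bibitem{pa} D. Passaseo, \emph{Nonexistence results for elliptic problems with supercritical nonlinearity in nontrivial domains}, J. Funct. Anal. 114 (1993), 97--105.
\bibitem{po} S. I. Pohozaev, \emph{Eigenfunctions of the equation $\Delta u+\lambda f(u)=0$}, Soviet Math. Dokl. 6 (1965), 1408--1411.
\end{thebibliography}
\end{document}
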